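\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=green!45!black]{hyperref}

\newmdenv[hidealllines=true,backgroundcolor=gray!20,nobreak=true,skipabove=8pt,skipbelow=8pt,innertopmargin=8pt,innerbottommargin=8pt]{wrapper}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\cost}{\textnormal{\texttt{cost}}}
\newcommand{\Cover}{\textnormal{\textsc{Cover}}}

\title{Deterministic $k$-Median in Near-Optimal Time via Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{metric $k$-median}, one chooses $k$ centers among $n$ weighted points so that the weighted sum of the distances from the points to the centers is as small as possible. Costa and Farokhnejad showed that an $O(\log(n/k))$-approximation can be found \textbf{deterministically} in $\tilde O(nk)$ time.\footnote{As in their paper, $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$ and in the aspect ratio $\Delta$.} Their proof runs a restricted reverse greedy algorithm at every node of a hierarchical partition of the input.

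We give a simpler proof. Our algorithm repeatedly finds $2k$ points that are far from each other and subtracts the same amount from all of their weights. It finds these points by linking binomial trees. The approximation ratio comes from the pigeonhole principle, and the running time from counting links. The same proof gives their $O(\log^2(n/k))$-approximation for $k$-means. With wider trees, it improves the ratio for $k$-median to $O(1+\log(n/k)/\log\log n)$, which is optimal when $k \leq \poly(\log n)$.
\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-median} problem consists of an integer $k$ and a metric space $(V,w,d)$ with $n$ points and non-negative weights $w$. A solution is a set $S \subseteq V$ of at most $k$ \emph{centers}, and the aim is to minimize $\cost(S) := \sum_{x \in V} w(x)\, d(x,S)$, where $d(x,S)$ is the distance from $x$ to the nearest point of $S$.

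\medskip
\noindent\textbf{Fast Algorithms for $k$-Median.}
With randomization, $\tilde O(nk)$ time is enough for a constant approximation, and $\Omega(nk)$ time is necessary \cite{MP02}. Without randomization, a constant approximation is possible in $\tilde O(n^2)$ time \cite{MP03,JV01}. For deterministic algorithms running in $\tilde O(nk)$ time, the work of Guha et al.~\cite{GMMO00} gives a ratio of $\poly(\log(n/k))$. Costa and Farokhnejad \cite{CF25} reduced this to $O(\log(n/k))$, and proved a lower bound of $\Omega(\log n/(\log k+\log\log n))$.

\medskip
\noindent\textbf{The Existing Proof.}
The only proof of the $O(\log(n/k))$ bound that we know of is the original one. It splits the input recursively, and merges the solutions of the two halves by solving a \emph{restricted} $k$-median problem \cite{BCGLP24} with a variant of reverse greedy \cite{CKY06}. Each merge must lose only an additive term. Showing this takes a projection lemma, a supermodularity inequality and an averaging argument for each greedy step. Sorted lists make the greedy steps fast, and an induction over the hierarchy adds up the losses.

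\begin{wrapper}
\begin{question}\label{q}
Can we obtain this bound directly, without solving and merging a hierarchy of $k$-median subproblems?
\end{question}
\end{wrapper}

\subsection{Our Results}

We answer Question~\ref{q} with a short proof of the main theorem of \cite{CF25}, for all $k$ and for arbitrary weights.

\begin{theorem}[{\cite[Theorem 1.1]{CF25}}]\label{thm:main}
On weighted metric spaces with $n$ points, $k$-median can be approximated deterministically within a factor of $O(\log(n/k))$ in $\tilde O(nk)$ time.
\end{theorem}

The proof consists of a counting argument about binomial trees (Lemma~\ref{lem:cover}) and a pigeonhole argument (Lemma~\ref{lem:cost}). These two lemmas replace all of the steps listed above, and produce $\tilde O(k)$ centers of low cost. We then reduce to $k$ centers in the standard way, as \cite{CF25} also do, with one call to the quadratic-time algorithm of \cite{MP03}. That algorithm is the only result that we use without proof.

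The price of the simpler argument is in the hidden factors. Our intermediate solution has $\tilde O(k)$ centers instead of $2k$, and the time needed to find it contains a factor of $\log\Delta$. Both are absorbed by the $\tilde O(\cdot)$ of \cite{CF25}.

Changing the width of the trees gives a tradeoff which, to our knowledge, is new for general $k$.

\begin{theorem}\label{thm:tradeoff}
For every integer $\delta \geq 2$, $k$-median can be approximated deterministically within a factor of $O(1+\log(n/k)/\log\delta)$ in $\tilde O(nk\delta)$ time.
\end{theorem}

For $\delta = \Theta(\log n)$, the time is still $\tilde O(nk)$ and the ratio is $O(1+\log(n/k)/\log\log n)$. When $k \leq \poly(\log n)$, this meets the lower bound of \cite{CF25} and closes the $\log\log n$ gap that they left.

\medskip
\noindent\textbf{Our Results for $k$-Means.}
In $k$-means, the distances in the objective are squared. For this problem, \cite{CF25} obtain an $O(\log^2(n/k))$-approximation through a second analysis, which controls a multiplicative loss at each level. In our proof it suffices to square the distances in one inequality.

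\begin{theorem}\label{thm:means}
For every integer $\delta \geq 2$, $k$-means can be approximated deterministically within a factor of $O((1+\log(n/k)/\log\delta)^2)$ in $\tilde O(nk\delta)$ time.
\end{theorem}

\subsection{Related Work}

The closest technique to ours is the deterministic \emph{dynamic $k$-center} algorithm of Bateni et al.~\cite{BEF23}, which maintains an $O(\log(n/k)/\log\delta)$-approximation in $\tilde O(k\delta)$ amortized update time. Lemma~\ref{lem:cover} is a deletion-only statement of the same kind, and the idea of fixing a distance threshold and paying it once per level is already in their work. We prove the lemma from scratch, using the binomial trees of Vuillemin \cite{Vui78}.

Subtracting a simple weight function and analyzing each subtracted piece separately is the \emph{local ratio} method of Bar-Yehuda and Even \cite{BE85}. Our use of it also resembles the way in which Misra and Gries \cite{MG82} decrement a full table of counters. Sets of far-apart points are the classical lower bound for $k$-center \cite{Gon85,HS86}. Our contribution is to combine these ideas into an algorithm for $k$-median.

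For unweighted $1$-median, the tradeoff in Theorem~\ref{thm:tradeoff} was already known: Wu \cite{Wu14} and Chang \cite{Cha15} obtain a $2h$-approximation in $O(hn^{1+1/h})$ time, and Chang \cite{Cha16} proves a corresponding lower bound.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls how to remove surplus centers, and Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:cover} and~\ref{sec:alg} prove Theorem~\ref{thm:main}. The remaining sections are not needed for that proof. Sections~\ref{sec:tradeoff} and~\ref{sec:means} prove Theorems~\ref{thm:tradeoff} and~\ref{thm:means}, and Appendix~\ref{sec:lower} gives a condensed proof of the lower bound of \cite{CF25}.

\section{Preliminaries}\label{sec:prelim}

Distance queries and arithmetic operations take unit time. The aspect ratio $\Delta$ is the largest distance divided by the smallest non-zero distance; our algorithm does not need to know it. We fix an optimal solution $S^\star$ and write $\OPT := \cost(S^\star)$. We assume that $1 \leq k<n$ and set
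$$ \ell := \lceil \log_2(n/k) \rceil \geq 1. $$
Since no approximation ratio is below $1$, a ratio of $O(\log(n/k))$ means $O(\ell)$. A set is \emph{$r$-separated} if any two of its points are at distance greater than $r$.

\medskip
\noindent\textbf{Removing Surplus Centers.}
We use the following result of Mettu and Plaxton.

\begin{theorem}[\cite{MP03}]\label{thm:mp}
For some constant $\alpha$, an $\alpha$-approximation to $k$-median on a weighted metric space with $m \geq k$ points can be computed deterministically in $\tilde O(m^2)$ time.
\end{theorem}

By the following standard consequence, due to Guha et al.~\cite{GMMO00}, it is enough to find a cheap set of $\tilde O(k)$ centers.

\begin{lemma}\label{lem:extract}
Given a non-empty set $C \subseteq V$, we can deterministically compute in $\tilde O(n|C|)$ time a set $S$ of at most $k$ centers with $\cost(S) \leq (1+2\alpha)\cdot\cost(C) + 2\alpha\cdot\OPT$.
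\end{lemma}

\begin{proof}
If $|C| \leq k$, return $C$. Otherwise, move the weight of each $x \in V$ to a nearest point $\sigma(x) \in C$, and let $S$ be the output of Theorem~\ref{thm:mp} on the resulting weighted space $C$. For $y \in C$ and $s \in S^\star$, we have $d(y,\sigma(s)) \leq d(y,s)+d(s,\sigma(s)) \leq 2d(y,s)$. Comparing $S$ with the solution $\sigma(S^\star) \subseteq C$ therefore gives
$$ \cost(S)-\cost(C) \leq \sum_{x \in V} w(x)\, d(\sigma(x),S) \leq 2\alpha \sum_{x \in V} w(x)\, d(\sigma(x),S^\star) \leq 2\alpha\,(\cost(C)+\OPT), $$
where the first and last steps use the triangle inequality.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\noindent\textbf{Idea I: Peeling Separated Sets.}
Suppose that every remaining point is within distance $R$ of our current centers, and that we find an $r$-separated set $P$ of $2k$ points. Any $k$ centers leave half of $P$ at distance more than $r/2$, so on $P$ our centers are already within a factor of $O(R/r)$ of the optimal ones. We may thus subtract equal weight from all points of $P$ until one of them has none left, and then delete that point. If we continue until no such set exists, a maximal $r$-separated set has fewer than $2k$ points and covers the remaining points within distance $r$. We add it to our centers and repeat with a smaller radius.

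\medskip
\noindent\textbf{Idea II: Making Deletions Cheap.}
The obvious implementation grows a separated set greedily and attaches every other point to a nearby member. This is slow, because deleting a member may force us to reattach $\Omega(n)$ points. We instead attach points to each other so that they form binomial trees of depth at most $\ell$, with edges of length at most $r$. Deleting a root now releases at most $\ell$ subtrees, each of which is reattached as a whole. In return, the roots only cover the points within distance $\ell r$. To halve $R$ we must take $r=R/(2\ell)$, and this is where the ratio $O(\ell)$ comes from.

\section{A Deterministic Covering Procedure}\label{sec:cover}

We maintain a set $U \subseteq V$ of \emph{active} points and a \emph{residual weight} $u(x) \geq 0$ for each $x \in V$. To \emph{peel} a set $P \subseteq U$, we pick a point $z \in P$ of smallest residual weight $\varepsilon := u(z)$, subtract $\varepsilon$ from $u(x)$ for every $x \in P$, and delete $z$ from $U$. Exactly one point is deleted, even if there are ties. This section proves the following lemma.

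\begin{lemma}\label{lem:cover}
There is a deterministic procedure $\Cover(r)$ that runs in $O(nk\ell)$ time and changes $U$ and $u$ only by peeling $r$-separated sets of size $2k$. It returns a set $A \subseteq V$ of at most $2k(\ell+1)$ points such that $d(x,A) \leq \ell r$ for every $x$ that is still active.
\end{lemma}

\subsection{The Procedure}

A \emph{tree of rank $0$} is a single point. Two disjoint trees of rank $i$ whose roots are within distance $r$ can be \emph{linked} into a \emph{tree of rank $i+1$}, by making one root a child of the other. By induction, a tree of rank $i$ has $2^i$ points, all within distance $ir$ of its root, and removing the root leaves $i$ trees of smaller rank.

Each tree either waits in a \emph{pool} or has its root stored in one of the \emph{buckets} $B_0,\dots,B_\ell$. At the start of $\Cover(r)$, the buckets are empty and the pool contains each active point as a tree of rank $0$.

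\begin{wrapper}
While the pool is non-empty, take a tree out of it, say with root $x$ and rank $i$.
\begin{enumerate}
\item If $i<\ell$ and some $y \in B_i$ has $d(x,y) \leq r$, then remove $y$ from $B_i$, link the trees of $x$ and $y$, and put the result in the pool.
\item Otherwise, add $x$ to $B_i$. If now $|B_i|=2k$, then peel $B_i$, remove the deleted point $z$ from $B_i$, and put the subtrees rooted at the children of $z$ in the pool.
\end{enumerate}
Return $A := B_0 \cup \dots \cup B_\ell$.
\end{wrapper}

\subsection{Proof of Lemma~\ref{lem:cover}}

\noindent\textbf{Correctness.}
Between iterations, the trees partition $U$ and every bucket has fewer than $2k$ points. For $i<\ell$, the test in Step~1 keeps $B_i$ $r$-separated. The bucket $B_\ell$ is never peeled, because there are at most $n/2^\ell \leq k$ trees of rank $\ell$. Hence, every peeled set is $r$-separated. When the pool is empty, each active point lies in a tree whose root is in $A$, so it is within distance $\ell r$ of $A$.

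\medskip
\noindent\textbf{Running Time.}
Let $\Phi$ count each tree in the pool twice and each tree in a bucket once. Initially $\Phi \leq 2n$. Each iteration lowers $\Phi$ by $1$, after which a peel may raise it by at most $2\ell$. There are at most $n$ peels, since each one deletes a point. Thus, there are at most $2n+2n\ell$ iterations. An iteration takes $O(k)$ time to scan one bucket, and a peel takes a further $O(k+\ell)$ time, for a total of $O(nk\ell)$. \qed

\section{Our Deterministic $k$-Median Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main}.

\subsection{Our Algorithm}

\noindent\textbf{Phase I:} Set $U \leftarrow V$ and $u \leftarrow w$, and let $C$ consist of one arbitrary point. Then perform the following \emph{rounds}.

\begin{wrapper}
While some $x \in U$ has $d(x,C)>0$, set
$$ R \leftarrow \max_{x \in U} d(x,C) \qquad\text{and then}\qquad C \leftarrow C \cup \Cover\big(R/(2\ell)\big). $$
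\end{wrapper}

\noindent\textbf{Phase II:} Apply Lemma~\ref{lem:extract} to $C$ and output the resulting set $S$.

\subsection{Analysis}

\subsubsection*{Approximation Ratio}

By Lemma~\ref{lem:extract}, the following bound implies that $\cost(S) = O(\ell)\cdot\OPT$.

\begin{lemma}\label{lem:cost}
At the end of Phase I, we have $\cost(C) \leq 8\ell\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $P$ be a set peeled in a round with radius $R$. Its $2k$ points were active when the round began, and $C$ only grows, so they are all within distance $R$ of the final set $C$. Since $P$ is $R/(2\ell)$-separated, each center in $S^\star$ is within distance $R/(4\ell)$ of at most one point of $P$. So at least $k$ points of $P$ are farther than $R/(4\ell)$ from $S^\star$, and
\begin{equation}\label{eq:local}
\sum_{x \in P} d(x,C) \;\leq\; 2kR \;\leq\; 8\ell \sum_{x \in P} d(x,S^\star).
\end{equation}
Let $P_1,P_2,\dots$ be all of the peeled sets, and let $\varepsilon_j \geq 0$ be the amount subtracted on $P_j$. At the end, each point $x$ satisfies $w(x) = u(x)+\sum_{j \,:\, x \in P_j}\varepsilon_j$. Moreover, $u(x)\,d(x,C)=0$, because deleted points have $u(x)=0$ and active points have $d(x,C)=0$. By \eqref{eq:local},
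$$ \cost(C) = \sum_j \varepsilon_j \sum_{x \in P_j} d(x,C) \leq 8\ell \sum_j \varepsilon_j \sum_{x \in P_j} d(x,S^\star) \leq 8\ell\cdot\OPT, $$
where the last step uses $u \geq 0$.
\end{proof}

\subsubsection*{Running Time}

By Lemma~\ref{lem:cover}, a round with radius $R$ leaves every active point within distance $R/2$ of $C$. Each radius is a non-zero distance in $V$, so there are at most $1+\log_2\Delta$ rounds. A round adds $O(k\ell)$ points to $C$ and takes $O(nk\ell)$ time, including the time to update the stored values $d(x,C)$. Thus, Phase~I takes $\tilde O(nk)$ time and ends with $|C|=\tilde O(k)$, and Phase~II takes $\tilde O(n|C|)=\tilde O(nk)$ time. This completes the proof of Theorem~\ref{thm:main}.

\section{Trading Time for Approximation}\label{sec:tradeoff}

To prove Theorem~\ref{thm:tradeoff}, we redefine $\ell := \lceil\log_\delta(n/k)\rceil$ and use wider trees. A tree of rank $i+1$ is now a tree of rank $i$ with $\delta-1$ further trees of rank $i$ attached to its root, by edges of length at most $r$. Step~1 of $\Cover(r)$ becomes the following.

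\begin{wrapper}
If $i<\ell$ and some $y \in B_i$ has $d(x,y) \leq r$, then make $x$ a child of $y$. If this gives $y$ its $(\delta-1)$-th child of rank $i$, then also remove $y$ from $B_i$ and put its tree, which now has rank $i+1$, in the pool.
\end{wrapper}

As before, Step~2 is executed when $i=\ell$ or no such $y$ exists, so the buckets $B_i$ with $i<\ell$ are $r$-separated. A tree of rank $i$ has $\delta^i$ points and depth $i$, so again $|B_\ell| \leq k$. A root in $B_i$ with $i<\ell$ carries a tree of rank $i$ together with at most $\delta-2$ extra subtrees of rank $i$. Its descendants are therefore within distance $(i+1)r \leq \ell r$ of it. It has at most $\delta\ell$ children, each of which is the root of a tree of rank at most $i$.

Each iteration lowers $\Phi$ by at least $1$, after which a peel may raise it by at most $2\delta\ell$. Hence, Lemma~\ref{lem:cover} holds for the new value of $\ell$, with running time $O(nk\delta\ell)$. The analysis in Section~\ref{sec:alg} now gives an $O(\ell)$-approximation in $\tilde O(nk\delta)$ time, which proves Theorem~\ref{thm:tradeoff}.

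\section{Our Results for Deterministic $k$-Means}\label{sec:means}

Phase~I never evaluates the objective, so we run it exactly as in Section~\ref{sec:tradeoff}. Let $S^\star$ now be optimal for $k$-means. With squared distances, \eqref{eq:local} becomes
$$ \sum_{x \in P} d(x,C)^2 \;\leq\; 2kR^2 \;\leq\; 32\ell^2 \sum_{x \in P} d(x,S^\star)^2. $$
Summing over the peeled sets as before, the $k$-means cost of $C$ is at most $32\ell^2$ times the optimum.

The algorithm of \cite{MP03} needs the triangle inequality only up to a constant factor, so Theorem~\ref{thm:mp} also holds for $k$-means. By Minkowski's inequality, the proof of Lemma~\ref{lem:extract} remains valid when each sum $\sum_x w(x)f(x)$ is replaced by the norm $(\sum_x w(x)f(x)^2)^{1/2}$. Phase~II therefore loses only a constant factor, which proves Theorem~\ref{thm:means}.

\begin{thebibliography}{BCGLP24}

\bibitem[BCGLP24]{BCGLP24}
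S.~Bhattacharya, M.~Costa, N.~Garg, S.~Lattanzi, and N.~Parotsidis.
Fully dynamic $k$-clustering with fast update time and small recourse.
In \emph{FOCS}, 2024.

\bibitem[BE85]{BE85}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Annals of Discrete Mathematics}, 25, 1985.

\bibitem[BEF+23]{BEF23}
M.~Bateni, H.~Esfandiari, H.~Fichtenberger, M.~Henzinger, R.~Jayaram, V.~Mirrokni, and A.~Wiese.
Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries.
In \emph{SODA}, pages 2677--2727, 2023. arXiv:2303.11843.

\bibitem[CF25]{CF25}
M.~Costa and E.~Farokhnejad.
Deterministic $k$-median clustering in near-optimal time.
arXiv:2504.15115, 2025.

\bibitem[Cha15]{Cha15}
C.-L.~Chang.
A deterministic sublinear-time nonadaptive algorithm for metric $1$-median selection.
arXiv:1502.06764, 2015.

\bibitem[Cha16]{Cha16}
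C.-L.~Chang.
Metric $1$-median selection: Query complexity vs.\ approximation ratio.
In \emph{COCOON}, pages 131--142, 2016.

\bibitem[CKY06]{CKY06}
M.~Chrobak, C.~Kenyon, and N.~E.~Young.
The reverse greedy algorithm for the metric $k$-median problem.
\emph{Inf. Process. Lett.}, 97(2):68--72, 2006.

\bibitem[GMMO00]{GMMO00}
S.~Guha, N.~Mishra, R.~Motwani, and L.~O'Callaghan.
Clustering data streams.
In \emph{FOCS}, pages 359--366, 2000.

\bibitem[Gon85]{Gon85}
T.~F.~Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theor. Comput. Sci.}, 38:293--306, 1985.

\bibitem[HS86]{HS86}
D.~S.~Hochbaum and D.~B.~Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{J. ACM}, 33(3):533--550, 1986.

\bibitem[JV01]{JV01}
K.~Jain and V.~V.~Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
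\emph{J. ACM}, 48(2):274--296, 2001.

\bibitem[MG82]{MG82}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Sci. Comput. Program.}, 2(2):143--152, 1982.

\bibitem[MP02]{MP02}
R.~R.~Mettu and C.~G.~Plaxton.
Optimal time bounds for approximate clustering.
In \emph{UAI}, pages 344--351, 2002.

\bibitem[MP03]{MP03}
R.~R.~Mettu and C.~G.~Plaxton.
The online median problem.
\emph{SIAM J. Comput.}, 32(3):816--832, 2003. Preliminary version in FOCS 2000.

\bibitem[Vui78]{Vui78}
J.~Vuillemin.
A data structure for manipulating priority queues.
\emph{Commun. ACM}, 21(4):309--315, 1978.

\bibitem[Wu14]{Wu14}
B.~Y.~Wu.
On approximating metric $1$-median in sublinear time.
\emph{Inf. Process. Lett.}, 114(4):163--166, 2014.

\end{thebibliography}

\appendix

\section{The Lower Bound of Costa and Farokhnejad}\label{sec:lower}

We include the lower bound so that the optimality claim after Theorem~\ref{thm:tradeoff} can be checked here. The adversary is that of \cite{CF25}, who adapted it from \cite{BEF23}; see also \cite{Cha16}. We only shorten the bookkeeping, by storing no edges other than those of unit length.

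\begin{theorem}[\cite{CF25}]
Let $\delta \geq 1$, $M := \lceil 4k\delta\log_2^2 n\rceil$ and $L := \lfloor\log_M n\rfloor$. Consider a deterministic algorithm that makes at most $nk\delta$ distance queries on every space with $n$ points, unit weights and aspect ratio at most $\log_2 n$. Its approximation ratio is at least $L/4$ for $k$-median and at least $L^2/4$ for $k$-means.
\end{theorem}

For $k$-median, this gives a ratio of $\Omega(\log n/(\log k+\log\delta+\log\log n))$.

\begin{proof}
We may assume that $L \geq 1$, and so $n \geq M \geq 4k$. The adversary keeps a graph $G$ on $V$, initially without edges. A point is \emph{open} if its degree in $G$ is less than $M$. Let $\widehat G$ be $G$ together with a clique on the open points, and let $d$ be the shortest-path metric of $\widehat G$, truncated at $L$. The adversary answers each query using the current metric $d$. If the answer is less than $L$, it also adds the edges of one corresponding shortest path of $\widehat G$ to $G$.

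A shortest path contains at most two open points, so each query adds at most one new edge, and this edge joins two open points. Hence, degrees in $G$ never exceed $M$, and $\widehat G$ never gains an edge. In particular, distances never decrease. A reported distance cannot increase either, since it equals $L$ or is realized by a path in $G$. The answers are therefore always consistent with the current metric, and the algorithm outputs a set $S$ after at most $nk\delta$ queries. The adversary then processes all pairs in $S \times V$ as further queries. On the final metric, the algorithm also outputs $S$.

Let $p=1$ for $k$-median and $p=2$ for $k$-means. The final graph $G$ has at most $2nk\delta$ edges, so at most $4nk\delta/M \leq n/\log_2^2 n$ points are not open. A single center at an open point thus costs at most $n+L^p n/\log_2^2 n \leq 2n$. On the other hand, every $x$ with $d(x,S)<L$ is joined to $S$ by a path in $G$ with fewer than $L$ edges. There are at most $k(1+M+\dots+M^{L-1}) \leq 2kM^{L-1} \leq n/2$ such points, so $S$ costs at least $L^p n/2$.
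\end{proof}

\end{document}
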